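# Guarded Hypersequents and the Strength of Standard Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esteva and Godo's logic MTL is the logic of left-continuous t-norms. An axiomatic extension of MTL is standard complete if its algebras on $[0,1]$ determine its theorems. It is finitely strongly standard complete if they also determine its consequences from finitely many hypotheses. Whether the first property implies the second has been open. It is shown here that it does not. There is a finitely axiomatizable extension which is complete both for its algebras on $[0,1]$ and for its finite algebras, but finitely strongly complete for neither. The proof rests on a way of adding arbitrary axioms to a logic under a guard, which also preserves the eliminability of the Takeuti-Titani density rule. The method also yields a finitely axiomatizable, standard complete extension of MTL with the finite model property and an undecidable consequence relation.

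## 1 Introduction

Monoidal t-norm logic MTL was introduced by Esteva and Godo [13]. Jenei and Montagna [15] proved it complete for the *standard* chains, the algebras on $[0,1]$ whose conjunction is a left-continuous t-norm. Its axiomatic extensions include Gödel, Łukasiewicz and product logic. The basic question about any such extension is whether it, too, is complete for its standard chains.

The main proof-theoretic tool for this question is the density rule of Takeuti and Titani,
$$\frac{G\mid \varphi\Rightarrow q\mid q\Rightarrow\psi}{G\mid\varphi\Rightarrow\psi}\ (tt)$$
where $q$ is a propositional eigenvariable. Baaz and Zach [3] eliminated this rule from a hypersequent calculus for Gödel logic. The eigenvariable names a new truth value inside a gap, and it can be removed because the calculus assumes nothing specific about that value. Metcalfe and Montagna [17] and Ciabattoni and Metcalfe [7] developed this into a general method for proving standard completeness; see Wang [23] for a recent application. In algebraic terms, elimination amounts to embedding a chain into a dense one (Baldi and Terui [5]).

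Completeness comes in several strengths, which were compared systematically by Cintula et al. [11]. For the familiar extensions of MTL, completeness for standard chains extends from theorems to derivations from finitely many hypotheses. So does completeness for finite chains. To our knowledge, it has remained open whether either fact holds for all axiomatic extensions of MTL.

The closest separations concern other settings. One is Łukasiewicz logic with the real product as an additional connective, where the absence of nilpotents requires a rule (Horčík and Cintula [14]). Another is the logic of commutative residuated lattices, which lacks weakening, and has the finite model property but not the finite embeddability property (see Blok and van Alten [6]). Within MTL, Aguzzoli and Bianchi [2] separated weak from strong completeness for a single chain.

We answer both questions negatively, with one finitely axiomatizable logic (Theorem 15). A second example shows that the gap can be as wide as that between a decidable and an undecidable problem (Theorem 16). By contrast, extensions by analytic structural hypersequent rules admit terminating proof search [4].

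Our method is semantic. We attach to each truth value a degree, its *guard*, and impose an arbitrary axiom only on values with positive guard. A value introduced for an eigenvariable is given guard zero, so the new axiom cannot see it and density elimination survives. Guards may decay under the connectives, and hence a non-theorem can be refuted with only finitely many positive guards. A hypothesis, however, can fix a guard at its maximum, and then the axiom holds in a whole subalgebra. This contrast is modelled on that between local and global consequence in many-valued modal logic (cf. Vidal [22]).

## 2 Syntax and Semantics of Monoidal t-Norm Logics

Formulas are built from variables and the constants $0,1$ by $\cdot,\to,\wedge,\vee$. We write $\neg\varphi$ for $\varphi\to0$, and $\varphi^n$ for the $n$-fold product.

**Definition 1.** An *MTL-chain* is a linear order with least element $0$ and greatest element $1$, equipped with a commutative monoid operation with unit $1$ and an operation $\to$ such that $xy\le z$ iff $y\le x\to z$. It is *standard* if it is order-isomorphic to $[0,1]$, and *involutive* if it satisfies $\neg\neg x=x$.

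A *logic* is an axiomatic extension $\mathbf L$ of MTL. An *$\mathbf L$-chain* is an MTL-chain in which the axioms of $\mathbf L$ always take the value $1$. A chain *refutes* $T/\varphi$ if some evaluation gives the value $1$ to all members of $T$, but not to $\varphi$.

For every logic, $T\vdash_{\mathbf L}\varphi$ iff no $\mathbf L$-chain refutes $T/\varphi$. By the local deduction theorem, this holds iff $\vdash_{\mathbf L}\tau\to\varphi$ for some product $\tau$ of members of $T$, repetitions allowed [11,13].

**Definition 2.** Let $\mathcal C$ be a class of $\mathbf L$-chains. The logic $\mathbf L$ is *finitely strongly complete* for $\mathcal C$ if, whenever $T$ is finite and $T\nvdash_{\mathbf L}\varphi$, some member of $\mathcal C$ refutes $T/\varphi$. It is *complete* for $\mathcal C$ if this holds for $T=\emptyset$.

The hypersequent $\varphi_1\Rightarrow\psi_1\mid\dots\mid\varphi_n\Rightarrow\psi_n$ stands for the formula $\bigvee_i(\varphi_i\to\psi_i)$. In a chain it has the value $1$ iff one of the inequalities $\varphi_i\le\psi_i$ holds. When $(tt)$ is used in a derivation from hypotheses, $q$ must occur neither in the conclusion nor in the hypotheses.

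IMTL is the logic of involutive chains. SMTL is MTL plus $\neg(x\wedge\neg x)$; in its chains, $\neg x=0$ for all $x\ne0$. SBL is SMTL plus $(x\wedge y)\to x\cdot(x\to y)$. Ordered groups are always abelian and linearly ordered. We use the following known facts.

**(F1)** IMTL, SMTL and SBL are finitely strongly complete for their standard chains [9,12] and for their finite chains [8,19].

**(F2)** An MTL-chain satisfying $(x\to y)\to y=x\vee y$ is an MV-chain. That is, it is an interval $[0,u]$ of an ordered group, with $xy=\max(x+y-u,0)$ and $x\to y=\min(u-x+y,u)$. Łukasiewicz logic, the logic of these chains, is finitely strongly complete for the real interval $[0,1]$. Every finite union of rational polytopes in $[0,1]^m$ is the set on which some Łukasiewicz formula takes the value $1$ [10,20].

**(F3)** Every SBL-chain is an ordinal sum of Wajsberg hoops [1]. In particular, suppose that $y<x<1$, $y^2=y$ and $(x\to y)\to y=x$. Then $y$ is the least element of a component which is an MV-chain and contains the interval $[y,x]$.

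Let $Q$ be a subset of a chain with $0,1\in Q$. A *partial embedding* of $Q$ into another chain is a strictly increasing map which preserves $0$, $1$, and those products and residua of elements of $Q$ that lie in $Q$. The next two observations are well known.

**Lemma 3.**

(a) *If $\mathbf L$ is finitely strongly complete for $\mathcal C$, then every finite subset of an $\mathbf L$-chain containing $0$ and $1$ partially embeds into a member of $\mathcal C$.*

(b) *If $S$ is a finite subset of an ordered group, then some homomorphism from the subgroup generated by $S$ into $\mathbb Z$ is strictly increasing on $S$.*

*Proof.* (a) Take a variable $x_a$ for each element $a$ of the subset. Let $T$ consist of the equivalences recording the constants, products and residua to be preserved. Let $\varphi$ be the disjunction of all $x_a\to x_b$ with $a>b$. The given chain refutes $T/\varphi$, and a refutation in $\mathcal C$ is the required map.

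(b) The subgroup is free of finite rank, so we have to solve finitely many strict homogeneous linear inequalities. If they had no rational solution, then by Gordan's theorem a nonempty sum of positive elements of the group would vanish. Now clear denominators. ∎

## 3 Guarded Hypersequents

Let $\mathbf W=\mathrm{MTL}+\omega$ be a finitely axiomatized extension of SMTL. Let $\kappa(x_1,\dots,x_k)$ be any formula such that $\mathbf W+\kappa$ is consistent, so that $\kappa$ is valid in the two-element chain. Relative to a formula $e$, we abbreviate
$$x^\circ=e\to x,\qquad \mu x=(x^\circ\to e\cdot x)\to e .$$
The formula $\mu x$ is the *guard* of $x$. Its values lie between $e$, which plays the part of guard zero, and $1$.

**Definition 4.** Let $p$ be a new variable and $e=\neg\neg p$. The logic $\mathbf W[\kappa]$ is MTL together with the seven axioms $e\Rightarrow p\mid H$, where $H$ is one of the following:

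- (G1) $e\Rightarrow e^2$
- (G2) $((x\vee e)\to(y\vee e))\to(y\vee e)\Rightarrow x\vee y\vee e$
- (G3) $x\Rightarrow x^\circ\cdot(x^\circ\to x)$
- (G4) $e\Rightarrow x\mid e\Rightarrow y\mid x\cdot y\Rightarrow e\cdot x\cdot y$
- (G5) $e\Rightarrow\omega$
- (G6) $\mu x\cdot\mu y\Rightarrow\mu(x\cdot y)\wedge\mu(x\to y)$
- (G7) $\mu x_1\cdots\mu x_k\Rightarrow e\mid e\Rightarrow\kappa$

The side component $e\Rightarrow p$ allows us to use $e$ like a truth constant without enlarging the language. Models are obtained by replacing the points of a chain with intervals, whose lengths record the guards.

**Definition 5.** Let $I$ be a nontrivial MTL-chain and $U\ge0$ an element of an ordered group $\Gamma$. Let $\ell\colon I\to[0,U]$ satisfy $\ell(1)=U$. The *inflation* $I[\ell]$ over $\Gamma$ consists of the pairs $(i,g)$ with $i\in I$ and $0\le g\le\ell(i)$. We call $i$ the *index* and $g$ the *depth*. Put $(i,g)\le(j,h)$ iff either $i<j$, or $i=j$ and $g\ge h$. Put
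$$(i,g)\cdot(j,h)=\begin{cases}(ij,\min(g+h,\ell(ij)))&\text{if $i=1$ or $j=1$,}\\ (ij,\ell(ij))&\text{otherwise.}\end{cases}\tag{1}$$

**Lemma 6.** *$I[\ell]$ is an MTL-chain, and the index map is a homomorphism onto $I$. With $g^+=\max(g,0)$, the residuum is*
$$(i,g)\to(j,h)=\begin{cases}(1,0)&\text{if } i<j,\\ (i\to j,(h-g)^+)&\text{if $i=j$ or $i=1>j$,}\\ (i\to j,0)&\text{if } 1>i>j.\end{cases}\tag{2}$$

*Proof.* The product is commutative with unit $(1,0)$. Consider a product of three elements, bracketed in either way, and let $r$ be the product of their indices. If at most one index differs from $1$, its depth is the sum of the depths cut off at $\ell(r)$. Otherwise its depth is $\ell(r)$. So the product is associative.

For (2), we determine the pairs $(r,m)$ with $(i,g)\cdot(r,m)\le(j,h)$.

- If $i<j$, all pairs qualify.
- If $i=j$, all pairs with $r<1$ qualify, since the product then has index below $j$ or is the least element of index $j$. For $r=1$ the condition is $g+m\ge h$.
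- If $i=1>j$, the condition is that $r<j$, or that $r=j$ and $g+m\ge h$.
- If $1>i>j$, then $r=1$ is impossible. For $r<1$ the product is the least element of index $ir$, so the condition is $r\le i\to j$. ∎

We write $\nu(i)=U-\ell(i)$. For $e=(1,U)$ and $x=(i,g)$, equations (1) and (2) give
$$e\cdot x=(i,\ell(i)),\qquad x^\circ=(i,0),\qquad x^\circ\to x=(1,g),\qquad \mu x=(1,\nu(i)).\tag{3}$$
Moreover, $e\le x$ iff $i=1$.

**Definition 7.** An inflation $I[\ell]$ is *guarded* if $I$ is a $\mathbf W$-chain, $\ell(0)=U$, and

- (N1) $\nu(ij)\le\nu(i)+\nu(j)$ and $\nu(i\to j)\le\nu(i)+\nu(j)$;
- (N2) if $\nu(i_1)+\dots+\nu(i_k)<U$, then $\kappa(i_1,\dots,i_k)=1$ in $I$.

Its *support* is $\{i:\nu(i)<U\}$. An index $i$ is *inner* if $0<i<1$.

Condition (N1) makes the guard a fuzzy subalgebra in the sense of Rosenfeld [21], with Łukasiewicz conjunction in place of the minimum.

**Theorem 8 (Soundness).** *Involutive chains and guarded inflations are $\mathbf W[\kappa]$-chains.*

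*Proof.* In an involutive chain the side component always holds. In a guarded inflation the least element is $(0,U)$. By (2), $\neg(1,g)=(0,U-g)$ and $\neg(0,g)=(1,U-g)$. For inner $i$ we have $\neg(i,g)=(0,0)$, because $I$ is an SMTL-chain. So either the side component holds, or $p$ has an inner index and $e=(1,U)$.

In the second case $[e,1]$ is an MV-chain, which gives (G1) and (G2). Axioms (G3) and (G4) follow from (1) and (3). Axiom (G5) says that $\omega$ is valid in $I$. By (3), axioms (G6) and (G7) say precisely (N1) and (N2). ∎

**Theorem 9 (Completeness).** *Every $\mathbf W[\kappa]$-chain is involutive or isomorphic to a guarded inflation.*

*Proof.* Let $A$ be such a chain, and suppose that $e=\neg\neg p>p$. Then (G1)–(G7) hold for this $e$ and all values of the other variables.

By (G1), $F=[e,1]$ is a filter, and it is proper since $e>0$. Its congruence identifies $x$ and $y$ iff $ex=ey$, so the class of $x$ is the interval $[ex,x^\circ]$. By (G5), $I=A/F$ is a $\mathbf W$-chain. By (G2) and (F2), $F$ is an MV-chain, possibly trivial. List it in decreasing order as $\{z_g:0\le g\le U\}$, where $U$ belongs to an ordered group and $z_gz_h=z_{\min(g+h,U)}$.

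Fix a class $i$ with greatest element $t$. If $x$ belongs to $i$, then $t\to x\in F$, and $x=t\cdot(t\to x)$ by (G3). Hence $z\mapsto tz$ maps $F$ onto the class.

The map $\gamma(z)=t\to tz$ is a closure operator on $F$. It satisfies $t\gamma(z)=tz$, and $tz\le tw$ iff $z\le\gamma(w)$. Its fixed points are the elements of $F$ of the form $t\to v$. They form an upward closed set: if $w$ is fixed and $w\le z$, then
$$z=(z\to w)\to w=t\to((z\to w)\to tw).$$
The least fixed point is $\gamma(e)$, and we define $\ell(i)$ by $\gamma(e)=z_{\ell(i)}$. Then $\gamma(z_g)=z_{\min(g,\ell(i))}$. So the class consists of the elements $tz_g$ with $0\le g\le\ell(i)$, in strictly decreasing order.

This defines an order isomorphism between $I[\ell]$ and $A$. For the class of $1$ we have $t=1$, so $\ell(1)=U$. For the class of $0$ we have $t=\neg e$ and $\gamma(e)=\neg\neg e=e$, so $\ell(0)=U$.

Multiplication by an element of $F$ is given by the first line of (1). By (G4), a product of two elements outside $F$ is least in its class, which is the second line. Order and product determine the residuum, so the two chains are isomorphic. Finally, (G6) and (G7) yield (N1) and (N2) by (3). ∎

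## 4 Elimination of the Density Rule and Standard Completeness

The formula $\kappa$ may well fail in all dense chains. Under a guard it does no harm.

**Theorem 10 (Density Elimination).** *Suppose that every $\mathbf W$-chain embeds into a dense $\mathbf W$-chain. Then the same is true of $\mathbf W[\kappa]$, and $(tt)$ can be eliminated from its derivations, with or without hypotheses.*

By (F1), Lemma 3(a) and compactness, IMTL, SMTL and SBL all have this embedding property. The theorem rests on the observation that new points of guard zero are invisible to (G6) and (G7). We state it in the generality needed later.

**Lemma 11.** *Let $I[\ell]$ be a guarded inflation over $\Gamma$ with support $P$. Let $Q\subseteq I$ contain $0$, $1$, the set $P$, all $ij$ and $i\to j$ with $i,j\in P$, and the values of all subformulas of $\kappa$ at arguments from $P$. Suppose that $Q$ partially embeds into a $\mathbf W$-chain $J$, and identify $Q$ with its image. Let $\ell_J$ be $\ell$ on $Q$ and $0$ elsewhere.*

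*Then $J[\ell_J]$ is guarded, over any ordered group containing $\Gamma$. If the subformulas of $\varphi$ all have indices in $Q$ under some evaluation in $I[\ell]$, then they keep their values in $J[\ell_J]$.*

*Proof.* Conditions (N1) and (N2) are trivially true as soon as one argument has $\nu=U$. So only arguments from $P$ matter. For these, all elements mentioned in the conditions lie in $Q$ and are computed in $J$ as in $I$. The last claim follows from (1) and (2) by induction on subformulas. ∎

*Proof of Theorem 10.* Involutive chains embed into dense involutive chains. For a guarded inflation, apply Lemma 11 with $Q=I$, a dense $J$, and the divisible hull of $\Gamma$. The result is a dense chain containing $I[\ell]$.

Now suppose that a chain refutes the conclusion of an instance of $(tt)$ from given hypotheses. Pass to a dense extension and place $q$ strictly between the values of $\psi$ and $\varphi$. This refutes the premise. So whenever the premise is derivable without $(tt)$, the conclusion is too. ∎

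To reach $[0,1]$, or a finite chain, we must first make the support finite. The next theorem concerns provability only, and Section 5 shows that this restriction is necessary.

**Theorem 12.** *If $\mathbf W$ is finitely strongly complete for its standard chains, then $\mathbf W[\kappa]$ is complete for its standard chains. The same holds with "finite" in place of "standard".*

The work is done by the following lemma. Its use of Dickson's lemma is familiar from finite embeddability proofs such as [6].

**Lemma 13.** *A formula refuted in a guarded inflation is refuted in a guarded inflation over $\mathbb Z$ with finite support.*

*Proof.* Let $\varphi$ be refuted in $I[\ell]$, over $\Gamma$.

(1) *We may assume that $U>0$ and that $\nu(i)>0$ for all inner $i$.* Order $\Gamma\times\mathbb Z$ lexicographically and put $U'=(U,1)$. Put $\nu'(i)=(\nu(i),1)$ for inner $i$, and $\nu'(0)=\nu'(1)=0$. Let $\ell'=U'-\nu'$.

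If $ij$ or $i\to j$ is inner, then so is one of $i,j$. This gives (N1) for $\nu'$. For (N2), suppose that $\sum_r\nu'(i_r)<U'$. If no $i_r$ is inner, then $\kappa$ holds because it is valid in the two-element chain. Otherwise the second coordinate of the sum is at least $1$, so $\sum_r\nu(i_r)<U$, and again $\kappa$ holds.

Thus $I[\ell']$ is guarded. By (1) and (2), projecting depths to $\Gamma$ is a homomorphism from $I[\ell']$ onto $I[\ell]$. So $\varphi$ is refuted in $I[\ell']$, and we work with this chain from now on, dropping the primes.

(2) *Passing to integers.* Let $X$ consist of the least and greatest elements of the chain and the values of the subformulas of $\varphi$. Let $a_1,\dots,a_m$ be the inner indices occurring in $X$.

By a *term* we mean an expression built from $a_1,\dots,a_m$ using $\cdot$ and $\to$. It has a value in $I$, and a *count* $v\in\mathbb N^m$ recording how often each $a_s$ occurs. Write $v\nu=\sum_sv_s\nu(a_s)$. By (N1), a term with value $j$ and count $v$ satisfies $\nu(j)\le v\nu$.

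Let $D_0=\{v\in\mathbb N^m:v\nu\ge U\}$. For $1\le s\le m$, let $D_s$ be the set of counts of terms with value $a_s$. By Dickson's lemma, each of these sets has finitely many minimal elements, and each of its members lies above one of them.

Apply Lemma 3(b) to the finite set consisting of:

- $0$, $U$, and all $\ell(a_s)$ and $\nu(a_s)$;
- the depths occurring in $X$ and their pairwise sums;
- the elements $v\nu$, for $v$ minimal in one of $D_0,\dots,D_m$.

Call the resulting homomorphism $\beta$. Put $n=\beta(U)$ and $w_s=\beta(\nu(a_s))$, so that $1\le w_s\le n$. The *weight* of a count $v$, and of a term with that count, is $\sum_sv_sw_s$. Comparison with minimal elements gives:

(a) every term with value $a_s$ has weight at least $w_s$;

(b) if $v$ has weight less than $n$, then $v\nu<U$.

(3) *The new guards.* Put $\nu^*(0)=\nu^*(1)=0$. For inner $j$, let $\nu^*(j)$ be the minimum of $n$ and the weights of all terms with value $j$. Let $\ell^*=n-\nu^*$. By (a), $\nu^*(a_s)=w_s$. A term of weight less than $n$ has fewer than $n$ leaves, so the support of $I[\ell^*]$ is finite.

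To check (N1), we may assume that $\nu^*(i)+\nu^*(j)<n$. If $i$ and $j$ are inner, combine terms of least weight for them. If one of them is $0$ or $1$, then $ij$ and $i\to j$ lie in $\{0,1,i,j\}$, since $I$ is an SMTL-chain. In both cases (N1) follows.

To check (N2), let $\sum_r\nu^*(i_r)<n$. Choose a term of least weight for each inner $i_r$, and let $v$ be the sum of their counts. By (b), $\sum_r\nu(i_r)\le v\nu<U$. Hence $\kappa(i_1,\dots,i_k)=1$.

So $I[\ell^*]$ is guarded. We have $\ell^*(i)=\beta(\ell(i))$ for every index occurring in $X$. By (1), (2) and the choice of $\beta$, the map $(i,g)\mapsto(i,\beta g)$ is a partial embedding of $X$. It therefore carries over the refutation of $\varphi$. ∎

*Proof of Theorem 12.* Let $\varphi$ be unprovable. If an involutive chain refutes it, then by (F1) so do a standard and a finite involutive chain. These are $\mathbf W[\kappa]$-chains.

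Otherwise, by Theorem 9 and Lemma 13, $\varphi$ is refuted in a guarded inflation over $\mathbb Z$ with finite support. Choose a finite $Q$ as in Lemma 11 which also contains the indices of all subformulas of $\varphi$. By Lemma 3(a), $Q$ partially embeds into a standard, respectively finite, $\mathbf W$-chain $J$. Then $J[\ell_J]$ is a $\mathbf W[\kappa]$-chain refuting $\varphi$.

If $J$ is finite, so is this inflation over $\mathbb Z$. If $J$ is standard, take the inflation over $\mathbb R$. Its order arises from $[0,1]$ by replacing finitely many points with closed real intervals, so it is standard. ∎

## 5 Derivations from Hypotheses

With hypotheses available, the guard can be switched off. Given a finite set $T$ and a formula $\varphi$, neither containing $p$, let $e=\neg\neg p$ and put
$$T^\sharp=\{e\to\tau:\tau\in T\}\cup\{\mu x: x\text{ occurs in $T$ or }\varphi\},$$
$$\varphi^\sharp\ =\ e\Rightarrow p\mid 1\Rightarrow e\mid e\Rightarrow\varphi .$$

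**Lemma 14.**

(a) *If a $\mathbf W[\kappa]$-chain refutes $T^\sharp/\varphi^\sharp$, then it is a guarded inflation $I[\ell]$, and some subalgebra of $I$ validates $\kappa$ and refutes $T/\varphi$.*

(b) *If a $(\mathbf W+\kappa)$-chain with more than two elements refutes $T/\varphi$, then $T^\sharp\nvdash_{\mathbf W[\kappa]}\varphi^\sharp$.*

*Proof.* (a) The first component of $\varphi^\sharp$ fails, so the chain is a guarded inflation and $e=(1,U)$. The second fails, so $U>0$. By (N1) and (N2), the set $\{i:\nu(i)=0\}$ is a subalgebra of $I$ validating $\kappa$. By (3), it contains the indices of the variables of $T$ and $\varphi$. These indices satisfy $T$ and falsify $\varphi$.

(b) Inflate the chain over $\mathbb Z$ with $U=1$ and $\ell$ constantly $1$. This inflation is guarded. Give each variable depth $0$ and its old value as index, and give $p$ an inner index. By (3), this refutes $T^\sharp/\varphi^\sharp$. ∎

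**Theorem 15.** *There is a finitely axiomatizable extension of MTL which is complete for its standard chains and for its finite chains, but is not finitely strongly complete for any class of order-complete chains. In particular, it is finitely strongly complete neither for its standard chains nor for its finite chains.*

*Proof.* Take $\mathbf L=\mathrm{SBL}[\kappa]$, where $\kappa$ is
$$y\to y^2\Rightarrow y\ \mid\ x^2\Rightarrow y^2\ \mid\ x^2\to y^2\Rightarrow x^4 .$$
By (F1) and Theorem 12, $\mathbf L$ is complete for both classes. Let
$$T=\{\,y\to y^2,\ ((x\to y)\to y)\to x\,\},\qquad\varphi=x\vee(x^2\to y).$$

We first show that $T^\sharp\nvdash_{\mathbf L}\varphi^\sharp$. Chang's MV-chain is the interval from $b=(0,0)$ to $(1,0)$ in the lexicographic product $\mathbb Z\times\mathbb Z$. Call its elements $(0,m)$ *small* and its elements $(1,-m)$ *large*. Adding a new least element $0$ gives an SBL-chain $S$. It validates $\kappa$:

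- If $y$ is large, then $y\to y^2=y$.
- If $y=0$, then $x^2=0$ or $x^2\to y^2=0$.
- If $y$ is small, then $y^2=b$. Either $x^2\le b$, or $x$ is large. In the latter case $x^2\to b$ is small and $x^4$ is large.

Taking $y=b$ and a large $x\ne1$ refutes $T/\varphi$ in $S$. So Lemma 14(b) applies.

Now suppose that an order-complete $\mathbf L$-chain refutes $T^\sharp/\varphi^\sharp$. By Lemma 14(a) it has the form $I[\ell]$. The SBL-chain $I$ is order-complete, being a quotient of it. Some subalgebra of $I$ validating $\kappa$ contains elements $x,y$ with
$$y=y^2,\qquad (x\to y)\to y=x,\qquad y<x^2\le x<1 .$$
By (F3), the interval $[y,x]$ lies in a component of $I$ which is an MV-chain with least element $y$.

Let $w$ be a positive power of $x$ with $w^2>y$. The first two components of $\kappa$ fail at $(w,y)$, so $w^2\to y\le w^4$. In an MV-chain, $w^2<1$ implies $w^2\to y>y$. Hence $w^4>y$. Starting from $w=x$, we conclude that $x^n>y$ for all $n$.

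The infimum $s$ of the $x^n$ in $I$ lies in $[y,x]$. Represent the component as $[0,u]$ by (F2), and write $x=u-d$ with $d>0$. Then $x^n=u-nd$ for all $n\geq 1$. Since $s\le u-(n+1)d$, the element $s+d$ is also a lower bound of the $x^n$. This contradicts the choice of $s$. ∎

Every finite algebra for $\mathbf L$ is a subdirect product of finite chains, and therefore satisfies the rule $T^\sharp/\varphi^\sharp$. So the corresponding variety of MTL-algebras has the finite model property but lacks the finite embeddability property. Like $(tt)$, this rule is sound for all standard chains of the logic and adds no theorems. Unlike $(tt)$, it cannot be removed from derivations with hypotheses.

**Theorem 16.** *There is a finitely axiomatizable extension of MTL which is complete for its standard chains and for its finite chains, and whose set of theorems is decidable, but for which derivability from finitely many hypotheses is undecidable.*

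*Proof.* We take $\mathrm{SMTL}[\kappa]$ for a suitable $\kappa$. Completeness follows from (F1) and Theorem 12. A finitely axiomatized logic which is complete for its finite chains has a decidable set of theorems. It remains to choose $\kappa$.

(1) *Coding a machine.* Fix a deterministic two-counter machine for which halting from a given configuration is undecidable [18]. We use a standard piecewise linear coding (cf. [16]). Assign distinct rationals $s_q\in(\frac12,1)$ to the states. Code a configuration $C=(q,m,n)$ by the triple $(s_q,2^{-m-1},2^{-n-1})$.

Let $R\subseteq[0,1]^6$ be the union of $\{v_1\le\frac12\}$, $\{v_1=1\}$, and the following polytopes. An instruction at $q$ which increments the first counter and passes to $q'$ contributes
$$v_1=s_q,\quad v_4=s_{q'},\quad 2v_5=v_2,\quad v_6=v_3 .$$
An instruction at $q$ which passes to $q'$ if the first counter is zero, and otherwise decrements it and passes to $q''$, contributes two polytopes:
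$$v_1=s_q,\quad v_2=\tfrac12,\quad v_4=s_{q'},\quad v_5=v_2,\quad v_6=v_3;$$
$$v_1=s_q,\quad v_2\le\tfrac14,\quad v_4=s_{q''},\quad v_5=2v_2,\quad v_6=v_3 .$$
The second counter is treated symmetrically. The halting state contributes nothing.

By (F2), there is a Łukasiewicz formula $\rho$ taking the value $1$ exactly on $R$. There are also formulas $\chi_C$, computable from $C$, taking the value $1$ exactly at the code of $C$. In $[0,1]$, the formulas $\chi_C(v_1,v_2,v_3)$ and $\rho(v_1,\dots,v_6)$ together entail $\chi_{C'}(v_4,v_5,v_6)$ if $C'$ is the successor of $C$. They entail $0$ if $C$ is halting. By (F2), these entailments hold in every MV-chain.

(2) *The axiom.* In steps (2)–(4), $e$ stands for $z^3$, the abbreviation $\mu$ refers to this $e$, and $0$ is replaced by $e$ in $\rho$ and $\chi_C$. Let $\kappa$ be the conjunction of the three hypersequents
$$z\Rightarrow0\ \mid\ z^2\to z^4\Rightarrow z\ \mid\ H,$$
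where $H$ is (G1), (G2), or
$$1\Rightarrow\rho\bigl(\mu x,\mu(x^3),\mu(x^5),\mu(x^2),\mu(x^6),\mu(x^{10})\bigr).$$
This formula is valid in the two-element chain. Put
$$T_C=\{\,z^2\to z^4,\ \chi_C(\mu x,\mu(x^3),\mu(x^5))\,\},\qquad\varphi=z\vee\neg z .$$

(3) *If the machine halts from $C$, then no $(\mathrm{SMTL}+\kappa)$-chain refutes $T_C/\varphi$.* In a refutation we would have $0<z<1=z^2\to z^4$. So all three $H$ would hold for this $z$ and all values of the other variables. Thus $[e,1]$ is a nontrivial MV-chain, and it contains all values of $\mu$.

Let $C_0=C,C_1,\dots$ be the run. By (1) and induction on $r$, the formula $\chi_{C_r}$ has the value $1$ at $(\mu y,\mu(y^3),\mu(y^5))$, where $y=x^{2^r}$. At the halting configuration we obtain $e=1$, a contradiction.

(4) *If the machine does not halt from $C$, then an infinite $(\mathrm{SMTL}+\kappa)$-chain refutes $T_C/\varphi$.* Let $I$ be the subalgebra $\{1,c,c^2,\dots\}\cup\{0\}$ of the standard product algebra, where $c=\frac12$. Inflate it over $\mathbb R$ with $U=\ell(1)=1$. For each $r\ge0$, let the values of $\ell$ at $c^{2^r}$, $c^{3\cdot2^r}$ and $c^{5\cdot2^r}$ be the code of $C_r$. Let $\ell$ vanish elsewhere, in particular at $0$. This inflation has no zero divisors, so it is an SMTL-chain.

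We verify $\kappa$. The first side component holds for $z=0$. The second holds if $z$ has an inner index $i$, because $z^2\to z^4$ has index $i^2$. It also holds if $z=(1,g)$ with $3g\le1$, because then $\min(4g,1)-2g\ge g$.

In the remaining case, $e=z^3=(1,1)$. Then $[e,1]$ is the standard MV-chain, via $(1,g)\mapsto1-g$, so (G1) and (G2) hold. By equation (3), $\mu(i,g)$ corresponds to the real number $\ell(i)$. If $x$ has index $c^{2^r}$, the six arguments of $\rho$ code a step of the run. For every other $x$, the first argument is $1$ or at most $\frac12$. So $\rho$ has the value $1$ in all cases.

The evaluation $z=(1,1)$, $x=(c,0)$ refutes $T_C/\varphi$.

By (3), (4) and Lemma 14, $T_C^\sharp\vdash_{\mathrm{SMTL}[\kappa]}\varphi^\sharp$ iff the machine halts from $C$. ∎

In particular, the number of times a hypothesis must be repeated in the local deduction theorem for this logic has no computable bound. We close with two situations in which the gap cannot occur. The first is essentially contained in [17]. The second shows that the examples above could not have been $n$-contractive.

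**Proposition 17.**

(a) *If a logic is complete for its dense chains, then $(tt)$ can be eliminated from its derivations with hypotheses.*

(b) *If a logic proves $x^n\to x^{n+1}$ for some $n\geq 1$ and is complete for its standard (finite) chains, then it is finitely strongly complete for them.*

*Proof.* (a) Suppose that $T$ derives $G\mid\varphi\Rightarrow q\mid q\Rightarrow\psi$, where $q$ is an eigenvariable. Read $G$ as a formula. By the local deduction theorem, there is a product $\tau$ of hypotheses such that
$$\tau\Rightarrow G\ \mid\ \tau\cdot\varphi\Rightarrow q\ \mid\ q\Rightarrow\tau\to\psi$$
is valid. Hence $\tau\Rightarrow G\mid\tau\cdot\varphi\Rightarrow\tau\to\psi$ is valid in all dense chains, and so is a theorem. It follows that $T$ derives $G\mid\varphi\Rightarrow\psi$.

(b) Suppose that $T\nvdash\varphi$, and let $\tau$ be the conjunction of $T$. Then $\tau^n\to\varphi$ is refuted in a standard (finite) chain $A$. The value $e$ of $\tau^n$ is idempotent and exceeds the value of $\varphi$. So the quotient of $A$ by the filter $[e,1]$ refutes $T/\varphi$.

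If $A$ is finite, we are done. If $A$ is standard, the congruence classes are the closed intervals $[ex,e\to x]$, so there is a rational strictly between any two of them. The quotient is therefore dense and separable. It is also order-complete, and hence standard. ∎

Note that derivability with $(tt)$ coincides with consequence over dense chains [17]. By part (a), weak completeness for dense chains therefore always implies strong completeness for them. Theorem 15 shows that this implication is lost when the chains are also required to be order-complete.
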